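\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathbb A}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cH{{\cal H}}
\newcommand\cL{{\cal L}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Wt{\widetilde W}
\newcommand\Tr{{\rm Tr}}
\newcommand\Fr{{\rm Fr}}
\newcommand\GL{{\rm GL}}
\newcommand\St{{\rm St}}
\newcommand\Adm{{\rm Adm}}
\newcommand\ba{{\bf a}}
\newcommand\bc{{\bf c}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{Intersection cohomology of Kottwitz-Rapoport strata and characters of
affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

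\maketitle

\section{Introduction}

Let $F^+$ be a totally real field, ${\cal K}$ an imaginary quadratic field,
and $D$ a central division algebra of dimension $n^2$ over $F^+{\cal K}$ with
an involution of the second kind. Let $G$ be its group of unitary similitudes,
equipped with a Shimura datum as in Kottwitz's paper \cite{K2}. The signatures
are arbitrary. Fix a prime $p$ which splits in ${\cal K}$ and above which $D$
is split, a prime $\ell\neq p$, and an isomorphism $\Ql\cong\C$. To shorten
the notation we assume that $F^+$ has a single place $\fp$ above $p$; the
general case is explained at the end of section \ref{global_section}. This
place may be ramified. Let $F=F^+_\fp$ and let $f$ be its residue degree. Then
$G(\Q_p)=\GL_n(F)\times\Q_p^\times$, the second coordinate being the
similitude factor.

Let $Sh$ be the flat closure of the generic fiber in the moduli scheme of
\cite{RZ} with Iwahori level at $p$ and small level $K^p$ away from $p$. It is
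proper. Choose a finite field $\F_q$ containing the residue fields of $F$ and
of the local reflex field. Over $\F_q$ the special fiber is the union of the
Kottwitz-Rapoport strata $Sh_w$, where
$$ w=(w_1,\dots,w_f)\in\Adm(\mu)\subset\Wt^f,\qquad \Wt=\Z^n\rtimes S_n .$$
The closure $\overline{Sh}_w$ has dimension $\ell(w)=\sum\ell(w_t)$, and it
has the singularities of a product of affine Schubert varieties. If $F^+=\Q$
the coweight $\mu$ is minuscule. If $\fp$ is ramified, its components are sums
of minuscule coweights.

An irreducible algebraic representation $\xi$ of $G$ defines a lisse sheaf
$\cL_\xi$ on $Sh$. It is pure of weight $m_\xi$, where a scalar $x$ acts in
$\xi$ by $x^{-m_\xi}$. We study the admissible representations
$$ IH^i_w=\varinjlim_{K^p}\,
IH^i(\overline{Sh}_w\otimes\overline{\F}_q,\cL_\xi) $$
of $G(\A_f^p)$, together with the action of the geometric Frobenius $\Fr_q$.

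These groups are the global constituents of the cohomology of nearby cycles.
For $F^+=\Q$, G\"ortz and Haines (\cite{GH1}, Theorem 1.3 and \S 8) showed
that the Jordan-H\"older factors of the nearby cycles are Tate twists of the
intersection complexes of the $\overline{Sh}_w$. After tensoring with
$\cL_\xi$, their weight spectral sequence reads, up to semisimplification,
\begin{equation}\label{eq:wss}
E_1^{\alpha\beta}=\bigoplus_{\ell(w)+2i=-\alpha}
IH_w^{\alpha+\beta+\ell(w)}(-i)^{\oplus m(w,i)}
\ \Longrightarrow\
\varinjlim_{K^p}H^{\alpha+\beta+\ell(\mu)}(Sh_{\overline{\Q}_p},\cL_\xi).
\end{equation}
The integers $m(w,i)$ are local invariants. They are computed in \cite{GH1},
and the range of $i$ is bounded in \cite{GH2}. The purpose of this paper is to
compute the remaining factor $IH^i_w$, for every stratum and in every degree.

\medskip

The answer is expressed through the affine Hecke algebra $\cH$ of $\Wt$ over
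$\Z[v^{\pm1}]$, in which $(T_s+1)(T_s-v^2)=0$. Let
$C'_x=v^{-\ell(x)}\sum_{y\le x}P_{y,x}(v^2)T_y$ be its Kazhdan-Lusztig basis.
For $w\in\Wt^f$ put $C'_w=C'_{w_1}\cdots C'_{w_f}$.

For a composition $\lambda=(n_1,\dots,n_k)$ of $n$ and $s\in\C^k$, let
$I_\lambda(s)$ be the representation of $\GL_n(F)$ obtained by normalized
induction from $\bigotimes_i\St_{n_i}|\det|^{s_i}$, where $\St$ denotes the
Steinberg representation. The character of the Hecke algebra on its
Iwahori-fixed vectors is a specialization of a trace
$$ \chi_\lambda:\cH\longrightarrow\Z[v^{\pm1},z_1^{\pm1},\dots,z_k^{\pm1}] $$
which does not depend on the field (Lemma \ref{generic}). We turn its
monomials into Frobenius eigenvalues. If
$\chi_\lambda(h)=\sum c(j,\nu)v^jz^\nu$, we set
\begin{equation}\label{eq:X}
X(h,I_\lambda(s))=\sum_{j,\nu}c(j,\nu)\,
[q^{j/2-\langle s,\nu\rangle}]\ \in\ \Z[\C^\times].
\end{equation}
The ring $\Z[\C^\times]$ is the Grothendieck ring of finite-dimensional
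Frobenius modules. By linearity, (\ref{eq:X}) defines $X(h,\rho)$ for every
irreducible representation $\rho$ having a non-zero Iwahori-fixed vector.

Write an irreducible admissible representation of $G(\A_f)$ as
$\pi=\pi^p\otimes\pi_\fp\otimes\pi_0$. Let $a(\pi)$ be the multiplicity of
$\pi$ in the alternating sum of the cohomology groups of the generic fiber, at
infinite level and with coefficients in $\cL_\xi$, divided by the dimension of
the representation of the dual group attached to the Shimura datum. Up to the
factor $|\ker^1(\Q,G)|$, this is the signed automorphic multiplicity denoted
$a(\pi_f)$ in \cite{K2}.

\begin{thm}\label{main}
For every $w\in\Adm(\mu)$, the following identity holds in the Grothendieck
group of admissible $G(\A^p_f)\times\Fr_q^{\Z}$-modules:
$$ \sum_i(-1)^i[IH^i_w]=\sum_\pi a(\pi)\,[\pi^p]\otimes
[q^{\ell(w)/2}\pi_0(q^{-1})]\cdot X(C'_w,\pi_\fp). $$
The sum is over those $\pi$ which have a non-zero Iwahori-fixed vector at $p$.
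For each $i$, the class $(-1)^i[IH^i_w]$ is the part of the right hand side in
which the Frobenius eigenvalues have absolute value $q^{(i+m_\xi)/2}$.
\end{thm}

We call the term indexed by $\pi$ the {\em contribution} of $\pi$. For a
character of $\GL_n(F)$ it is a twist of the intersection cohomology of the
product of Schubert varieties indexed by $w$. For tempered $\pi_\fp$ it is
controlled by the monodromy operator in the Langlands parameter of $\pi_\fp$,
whose Jordan type is $\lambda$. Put
$$ \ba_\lambda=\sum_{i<i'}\min(n_i,n_{i'}),\qquad
\ell_\lambda(\nu)=\sum_{i<i'}|\nu_in_{i'}-\nu_{i'}n_i|\quad(\nu\in\Z^k). $$
Thus $\ba_\lambda$ is the dimension of the Springer fiber of type $\lambda$.
Let $\bc_\lambda$ be the two-sided cell of $\Wt$ which contains the longest
element of the Young subgroup whose type is the transpose of $\lambda$. We
order the cells so that the cell of the identity is the largest.

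\begin{thm}\label{bounds}
Suppose that $a(\pi)\neq0$, that $\pi_0$ is unramified, and that
$\pi_\fp=I_\lambda(s)$ is tempered. Write
$\chi_\lambda(C'_w)=\sum c(j,\nu)v^jz^\nu$. Then the contribution of $\pi$ to
$IH_w^{\ell(w)+j}$ comes exactly from the monomials $v^jz^\nu$. Moreover
$c(j,\nu)=0$ unless
\begin{enumerate}
\item[(a)] $|j|\le\ell(w)-\ell_\lambda(\nu)$;
\item[(b)] $|j|\le f\,\ba_\lambda$;
\item[(c)] every $w_t$ lies in a two-sided cell $\ge\bc_\lambda$.
\end{enumerate}
\end{thm}

For instance, if $f=1$, tempered representations stay within $n(n-1)/2$ of the
middle degree, however large the dimension of the stratum. They are not
confined to the middle degree: (a) and (b) can both be equalities with
$j=\ell(w)>0$, already for $F^+=\Q$ and signature $(2,2)$. For regular $\xi$,
Theorem \ref{main} also determines the images of all the differentials in
(\ref{eq:wss}); see Corollary \ref{spectral}.

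\medskip

In signature $(1,n-1)$ the closed strata are smooth. Their cohomology was
computed from the results of Harris and Taylor \cite{HT} by Taylor and Yoshida
\cite{TY}, and by Boyer \cite{Bo}, who treats all levels. Caraiani \cite{Ca}
handled two places of that signature. For $n=2$, Tian and Xiao \cite{TX}
described the Goren-Oort strata geometrically. In arbitrary signature, Kret
\cite{Kr} and Liu \cite{Li} computed alternating sums for the basic stratum
and for certain other Newton strata at hyperspecial level. The categorical
approach of Zhu \cite{Zhu} expresses cohomology groups of this kind in terms
of coherent sheaves on the stack of local Langlands parameters.

Our proof combines the Langlands-Kottwitz method, in the form used by Haines
\cite{H} and Scholze \cite{S}, with a base change identity for the whole
Iwahori-Hecke algebra (section \ref{local_section}). Purity then separates the
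degrees (section \ref{global_section}). The model for this argument is
Lusztig's computation of the intersection cohomology of closures of
Deligne-Lusztig varieties (\cite{L1}, chapters 2 and 3), which rests in the
same way on Shintani descent and purity. Theorem \ref{bounds} is proved in
section \ref{degree_section}.

The results have definite limits. They describe semisimplifications only. They
do not cover the symplectic case of \cite{GH1}, \cite{GH2}, because the local
argument uses that $L$-packets of $\GL_n$ are singletons. Nor do they settle
the weight-monodromy conjecture for general varieties, the larger question
about the spectral sequences of which (\ref{eq:wss}) is an instance.

\section{From characters to Frobenius eigenvalues}\label{local_section}

For any $p$-adic field $F'$ we write $I\subset\GL_n(F')$ for the standard
Iwahori subgroup, and we give it volume $1$. If the residue field has $Q$
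elements, the specialization of $\cH$ at $v=Q^{1/2}$ is the convolution
algebra $C_c(I\backslash\GL_n(F')/I)$, with $T_x$ the characteristic function
of $IxI$. Let $P=MN$ be the standard parabolic subgroup of type $\lambda$. Its
modulus character is
$$ \delta_P=\prod_i|{\det}_i|^{y_i},\qquad
y_i=\sum_{i'>i}n_{i'}-\sum_{i'<i}n_{i'} .$$

\begin{lem}\label{generic}
There is a unique $\Z[v^{\pm1}]$-linear map
$\chi_\lambda:\cH\to\Z[v^{\pm1},z_1^{\pm1},\dots,z_k^{\pm1}]$ such that
$$ \Tr(T_x,I_\lambda(s))=\chi_\lambda(T_x)(Q^{1/2},Q^{-s_1},\dots,Q^{-s_k}) $$
for all $F'$, all $s$ and all $x\in\Wt$. It is unchanged by permutations of
the pairs $(n_i,z_i)$. The polynomial $\chi_\lambda(T_x)$ is homogeneous in
$z$ of degree ${\rm val}\det x$.
\end{lem}

\noindent{\em Proof.}
Let $Y$ be the set of $x\in\Wt$ with $xIx^{-1}\cap M=I\cap M$. Let $\omega_i$
be the element of length zero, with determinant of valuation $1$, in the
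extended affine Weyl group of the $i$-th block of $M$. The $\omega_i$ generate
a group $\Z^k$ which acts freely on $Y$, and the quotient is
$P\backslash\GL_n(F')/I$.

The Iwahori-fixed vectors in $\St_{n_i}$ form a line. On it, each simple
reflection acts by $-1$ and $\omega_i$ acts by $(-1)^{n_i-1}$. Put
$v=Q^{1/2}$ and $z_i=Q^{-s_i}$. Restriction to $Y$ then identifies
$I_\lambda(s)^I$ with the space of functions $\varphi:Y\to\C$ such that
$$ \varphi(\omega_ix)=(-1)^{n_i-1}v^{-y_i}z_i\,\varphi(x). $$
An element $\tau$ of length zero acts by $(T_\tau\varphi)(x)=\varphi(x\tau)$.
For a simple reflection $s_\alpha$, write $Is_\alpha I$ as the union of the
$Q$ cosets $us_\alpha I$, with $u$ in the affine root group $U_\alpha$. This
gives
$$ (T_{s_\alpha}\varphi)(x)=\begin{cases}
-\varphi(x)&\text{if }xU_\alpha x^{-1}\subset M,\\
v^2\varphi(xs_\alpha)&\text{if }xU_\alpha x^{-1}\subset N,\\
\varphi(xs_\alpha)+(v^2-1)\varphi(x)&\text{otherwise.}\end{cases} $$
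In the last case we used that $us_\alpha\in U_{-\alpha}I$ for the $Q-1$
non-trivial cosets. So the generators of $\cH$ act by matrices over
$\Z[v^{\pm1},z^{\pm1}]$ which do not depend on $F'$. This proves existence,
and it gives a rule for computing $\chi_\lambda$.

Uniqueness holds because the points $(Q^{1/2},Q^{-s})$ are Zariski dense. The
symmetry holds because the class of an induced representation does not depend
on the order of the blocks. Homogeneity follows by twisting with unramified
characters. \qed

\medskip

Taken up to permutation of the blocks, the $I_\lambda(s)$ form a basis of the
subgroup of the Grothendieck group of $\GL_n(F)$ spanned by the irreducible
representations with Iwahori-fixed vectors (see \cite{Z}). The numbers
$q^{-s_i}$ depend only on the characters $|\cdot|^{s_i}$, since $q$ is a power
of the residue cardinality of $F$. Hence $X(h,\rho)$ is well defined.

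For $r\ge1$ let $\varepsilon_r:\Z[\C^\times]\to\C$ be the ring homomorphism
$[c]\mapsto c^r$. Let $F_r/F$ be the unramified extension with residue field
$\F_{q^r}$, and let $\theta$ be the Frobenius generator of its Galois group.
Functions $\phi\in C_c^\infty(\GL_n(F_r))$ and $g\in C_c^\infty(\GL_n(F))$ are
{\em associated} if, for regular semisimple $\gamma$, the orbital integral
$O_\gamma(g)$ equals the twisted orbital integral $TO_\delta(\phi)$ when
$\gamma$ is a norm of $\delta$, and vanishes when $\gamma$ is not a norm. Every
$\phi$ has an associated function (\cite{AC}, Proposition I.3.1).

\begin{stz}\label{shintani}
Let $h\in\cH$, let $\phi$ be its specialization at $v=q^{r/2}$, and let $g$ be
associated with $\phi$. For every irreducible representation $\rho$ of
$\GL_n(F)$ we have
$$ \Tr(g,\rho)=\begin{cases}\varepsilon_rX(h,\rho)&\text{if }\rho^I\neq0,\\
0&\text{if }\rho^I=0.\end{cases} $$
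\end{stz}

\noindent{\em Proof.}
By a {\em lift} of a representation $\rho$ we mean a representation $R$ over
$F_r$, together with an intertwining operator $A$ between $R$ and
$R\circ\theta$, such that $\Tr(g',\rho)=\Tr(R(\phi')A)$ for all associated
pairs $(\phi',g')$. We use three facts from \cite{AC}, I.6.
\begin{enumerate}
\item[(i)] A character $\eta\circ\det$ lifts to
$\eta\circ N_{F_r/F}\circ\det$, with $A=1$.
\item[(ii)] An essentially square-integrable representation has an irreducible
lift, whose Langlands parameter is obtained by restriction (see also
\cite{HT}, Lemma VII.2.6).
\item[(iii)] Lifting commutes with normalized parabolic induction. The
operator on the induced representation is composed of the given operator and
the action of $\theta$ on the argument (see also \cite{Cl1}).
\end{enumerate}

Suppose $\rho^I=0$. Then $\rho$ is an integral combination of representations
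induced from essentially square-integrable ones, all with the same cuspidal
support as $\rho$. In each term, the parameter of some inducing factor is
non-trivial on inertia. Since $F_r/F$ is unramified, the same is true of its
lift. The induced lift therefore has no Iwahori-fixed vector, and $\phi$ acts
on it by zero.

Next let $\rho$ be induced from an unramified character $\eta$ of a standard
Levi subgroup. By (i) and (iii) it lifts to the representation $R$ induced
from $\eta\circ N_{F_r/F}$, and $A$ is the action of $\theta$ on the argument.
Every element of $\GL_n(F_r)$ has the form $bxu$, with $b$ in the parabolic
subgroup, $x$ a permutation matrix and $u\in I$. Both $x$ and the inducing
character are fixed by $\theta$. Hence $A$ is the identity on $R^I$, and
\begin{equation}\label{eq:untwist}
\Tr(g,\rho)=\Tr(\phi,R).
\end{equation}

Finally, over any $p$-adic field, $\St_m$ is the alternating sum of the
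representations induced from $\delta_{P'}^{-1/2}$, where $P'$ runs through the
standard parabolic subgroups of $\GL_m$. The modulus characters over $F$ and
over $F_r$ correspond under the norm, and so do the characters
$|\det|^{s_i}$. By (\ref{eq:untwist}) and induction in stages, the trace of
$g$ on $I_\lambda(s)$ over $F$ equals the trace of $\phi$ on $I_\lambda(s)$
over $F_r$. By Lemma \ref{generic} the latter is
$\chi_\lambda(h)(q^{r/2},q^{-rs})=\varepsilon_rX(h,I_\lambda(s))$. The
proposition follows by linearity. \qed

\section{Counting points on each stratum}\label{global_section}

\subsection{The strata and their intersection complexes}

Let $L$ be the unramified extension of $\Q_p$ with residue field $\F_{q^r}$,
and let $\sigma$ be its absolute Frobenius. Then
$G(L)=\GL_n(F_r)^f\times L^\times$. We number and identify the factors so that
\begin{equation}\label{eq:sigma}
\sigma(g_1,\dots,g_f)=(g_2,\dots,g_f,\theta g_1).
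\end{equation}
Let $I_L\subset K_L$ be the standard Iwahori and maximal compact subgroups of
$G(L)$.

A geometric point of the special fiber gives a chain of Dieudonn\'e modules.
We normalize these as in \cite{K1}, so that they are dual to crystalline
cohomology. After identifying the chain with the standard one, Frobenius
becomes $\delta\sigma$, where $\delta$ is a point of $G$ over
$W(\overline{\F}_q)[1/p]$ whose similitude factor has valuation $-1$. The
point lies in $Sh_w$ if, for every $t$, the $t$-th component of $\delta$ lies
in the Iwahori double coset of $w_t$. When we regard $w$ as an element of
$G(L)$, its last coordinate is $p^{-1}$.

The local model diagram (\cite{RZ}, chapter 3, and \cite{PR} for ramified $F$)
gives a smooth morphism from $Sh_{\F_q}$ to a quotient stack
$[{\cal G}\backslash{\bf M}]$, which is invariant under $G(\A_f^p)$. Here
${\bf M}$ is the union of the admissible Schubert cells in a product of $f$
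affine flag varieties. The orbits of ${\cal G}$ are the cells, and the
stabilizers are connected. The strata $Sh_w$ are the inverse images of the
cells; see \cite{H}, \S 8. Indexing them by the Hodge filtration instead of
Frobenius replaces $w$ by a central translate of $w^{-1}$ and permutes the
factors. This changes neither the lengths, nor the Bruhat order, nor the
Kazhdan-Lusztig polynomials.

For a Hecke operator $f^p$ of level $K^p$ and $y\in\Adm(\mu)$, put
$$ {\rm Lef}(y,r,f^p)=\sum_i(-1)^i\,\Tr\big(\Fr_q^r\times f^p,
H^i_c(Sh_y\otimes\overline{\F}_q,\cL_\xi)\big). $$
We also write $P_{y,w}=\prod_tP_{y_t,w_t}$.

\begin{lem}\label{stalks}
We have
$$ \sum_i(-1)^i\,\Tr(\Fr_q^r\times f^p,IH^i_w)
=\sum_{y\le w}P_{y,w}(q^r)\,{\rm Lef}(y,r,f^p). $$
\end{lem}

\noindent{\em Proof.}
By smoothness, the intersection complex of $\overline{Sh}_w$ is pulled back
from $[{\cal G}\backslash{\bf M}]$, compatibly with the Hecke action. Since
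the stabilizers are connected, the restrictions of its cohomology sheaves to
$Sh_y$ are pulled back from ${\rm Spec}\,\F_q$. Normalize the complex to begin
in degree $0$. By \cite{KL1}, these sheaves vanish in odd degrees. In degree
$2i$ the rank is the $i$-th coefficient of $P_{y,w}$, and all eigenvalues of
$\Fr_q$ are equal to $q^i$. Now filter by the strata, and on each stratum by
the cohomology sheaves. \qed

\subsection{The trace formula}

Let $Sh^0$ be the moduli scheme with maximal level at $p$. Let $f^p$ be the
operator defined by the Hecke correspondence of an element of $G(\A_f^p)$, and
let ${\rm Fix}$ be the set of geometric fixed points of $\Fr_q^r\times f^p$ on
the special fiber of $Sh^0$. At a point $x\in{\rm Fix}$ the Dieudonn\'e module
descends to the ring of integers of $L$. So $x$ determines an element
$\delta_x\in G(L)$ up to $\sigma$-conjugacy by $K_L$. Let $t_\xi(x)$ be the
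trace of the correspondence on the stalk of $\cL_\xi$ at $x$.

\begin{thm}[Kottwitz, Scholze]\label{LK}
Give $K_L$ volume $1$. Let $\phi\in C_c^\infty(G(L))$ be invariant under
$\sigma$-conjugation by $K_L$ and supported in $K_L\Adm(\mu)K_L$. Let
$f_p\in C_c^\infty(G(\Q_p))$ be associated with $\phi$. Then
$$ \sum_{x\in{\rm Fix}}\phi(\delta_x)\,t_\xi(x)
=\sum_\pi a(\pi)\,\Tr(f^pf_p,\pi). $$
\end{thm}

The sources state this identity for particular test functions, so we recall
how $\phi$ enters. The description of ${\rm Fix}$ by isogeny classes and
triples $(\gamma_0;\gamma,\delta)$ does not involve $\phi$. It is given in
\cite{K1}, \S\S 14--19, and for ramified $F$ in \cite{S}, \S 6. The latter
uses that the points being counted lift to characteristic zero, which holds
under our support condition by \cite{PR}. Summing over this description turns
the left hand side into $|\ker^1(\Q,G)|$ times
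$$ \sum_{(\gamma_0;\gamma,\delta)}c(\gamma_0;\gamma,\delta)\,O_\gamma(f^p)\,
TO_\delta(\phi)\,\Tr\,\xi(\gamma_0). $$
Since $G$ has no endoscopy, \cite{K2}, \S 4 identifies this sum with the
geometric side of the trace formula for $G$. The only input at $p$ is the
equality $SO_{\gamma_0}(f_p)=\sum_\delta e(\delta)\,TO_\delta(\phi)$, where
$\delta$ runs through the $\sigma$-conjugacy classes with norm $\gamma_0$ and
$e(\delta)$ is the Kottwitz sign. For associated functions this holds at every
semisimple $\gamma_0$, by \cite{Cl2}, Proposition 7.2. The theorem is applied
to other test functions in this way in \cite{H}, \S 11, in \cite{Kr}, and in
\cite{SS}.

\begin{stz}\label{open}
Let $y\in\Adm(\mu)$. For all sufficiently large $r$,
$$ {\rm Lef}(y,r,f^p)=\sum_\pi a(\pi)\,\Tr(f^p,\pi^p)\,\pi_0(q^{-1})^r\,
\varepsilon_rX(T_{y_1}\cdots T_{y_f},\pi_\fp), $$
where $\pi$ runs through the representations with an Iwahori-fixed vector at
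$p$.
\end{stz}

\noindent{\em Proof.}
By Fujiwara's theorem \cite{Fu}, for large $r$ the left hand side is the sum
of the traces on the stalks of $\cL_\xi$ at the fixed points in $Sh_y$. We
group these points by their image $x\in{\rm Fix}$.

By Dieudonn\'e theory, the points of $Sh_y$ above $x$ correspond to the
lattice chains which extend the Dieudonn\'e module of $x$ and are in relative
position $y$ to their Frobenius transform. Every such chain occurs, because
$y$ is admissible. The fixed points correspond to the chains defined over $L$.
Their number is therefore $\phi(\delta_x)$, where
$$ \phi(\delta)=\#\{u\in K_L/I_L\ |\ u^{-1}\delta\sigma(u)\in I_LyI_L\}. $$
This function satisfies the hypotheses of Theorem \ref{LK}. Its twisted
orbital integrals are those of the characteristic function of $I_LyI_L$,
formed with the measure giving $I_L$ volume $1$.

By (\ref{eq:sigma}), on the factor $\GL_n(F_r)^f$ the integrand of such an
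integral is
$$ T_{y_1}(g_1^{-1}\delta_1g_2)\,T_{y_2}(g_2^{-1}\delta_2g_3)\cdots
T_{y_f}(g_f^{-1}\delta_f\,\theta g_1). $$
Integrating over $g_2,\dots,g_f$ leaves
$(T_{y_1}\cdots T_{y_f})(g_1^{-1}\delta_1\cdots\delta_f\,\theta g_1)$. The
element $\delta_1\cdots\delta_f$ has the same norm and the same twisted
centralizer, relative to $F_r/F$, as $(\delta_1,\dots,\delta_f)$ has relative
to $L/\Q_p$ (cf.\ \cite{AC}, I.5). Hence we may take $f_p=g\otimes g_0$, where
$g$ is associated with $T_{y_1}\cdots T_{y_f}$ as in section
\ref{local_section}, and $g_0$ is the characteristic function of
$q^{-r}\Z_p^\times$. The trace of $g_0$ on $\pi_0$ is $\pi_0(q^{-1})^r$ if
$\pi_0$ is unramified, and is zero otherwise. The trace of $g$ on $\pi_\fp$ is
given by Proposition \ref{shintani}. \qed

\subsection{Proof of Theorem \ref{main}}

In $\cH$ we have
$$ \sum_{y\le w}P_{y,w}(v^2)\,T_{y_1}\cdots T_{y_f}=v^{\ell(w)}C'_w, $$
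and $\varepsilon_rX(vh,\rho)=q^{r/2}\varepsilon_rX(h,\rho)$. So Lemma
\ref{stalks} and Proposition \ref{open} show that $\Fr_q^r\times f^p$ has the
same trace on the two sides of Theorem \ref{main} for all large $r$.

Only finitely many $\pi$ with $a(\pi)\ne0$ have vectors fixed by $K^p$ and by
the Iwahori subgroup. Thus, for fixed $f^p$, both traces are finite linear
combinations of functions $r\mapsto c^r$ with $c\in\C^\times$. The
coefficients of each such function must agree. The operators $f^p$ span the
Hecke algebra of level $K^p$, so linear independence of characters gives the
identity.

Finally, $\overline{Sh}_w$ is proper and $\cL_\xi$ is lisse and pure of weight
$m_\xi$. By the theorems of Gabber and Deligne (\cite{BBD}, 5.3.2 and 5.1.14),
$IH^i_w$ is pure of weight $i+m_\xi$. This proves the last assertion. \qed

\medskip

If $F^+$ has several places $\fp$ above $p$, choose $\F_q$ to contain all
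their residue fields. The lattice chains, the local model and the test
functions are then products over $\fp$. The same proof gives Theorem
\ref{main} with $X(C'_w,\pi_\fp)$ replaced by
$\prod_\fp X(C'_{w_\fp},\pi_\fp)$.

\section{Bounding degrees of character values}\label{degree_section}

Fix $\lambda$ and $w\in\Wt^f$, and write
$\chi_\lambda(C'_w)=\sum c(j,\nu)v^jz^\nu$. The first bound plays the role,
for characters, of the degree bound for Wakimoto functions in \cite{GH2},
\S 4.

\begin{stz}\label{supnorm}
If $c(j,\nu)\neq0$, then $j\le\ell(w)-\ell_\lambda(\nu)$.
\end{stz}

\noindent{\em Proof.}
By the symmetry in Lemma \ref{generic}, we may assume that
$\nu_1/n_1\ge\dots\ge\nu_k/n_k$. Then
$$ \sum_iy_i\nu_i=\sum_{i<i'}(\nu_in_{i'}-\nu_{i'}n_i)=\ell_\lambda(\nu). $$
Take a $p$-adic field with residue cardinality $Q$, and choose $s$ so that
$Q^{-s_i}=u_iQ^{y_i/2}$ with $|u_i|=1$. Then $I_\lambda(s)$ is the {\em
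unnormalized} induction of a unitary representation of $M$. So it has a
$\GL_n$-invariant norm, namely the supremum norm.

For this norm $T_x$ has operator norm at most $Q^{\ell(x)}$. Since
$\deg P_{y,x}\le\ell(x)-\ell(y)$, the operator norm of $C'_w$ is at most a
constant times $Q^{\ell(w)/2}$. Hence
$$ \Big|\sum_{j,\nu'}c(j,\nu')\,Q^{(j+\sum y_i\nu'_i)/2}\,u^{\nu'}\Big|
\le B\,Q^{\ell(w)/2}, $$
with $B$ independent of $Q$ and $u$. Multiply by $u^{-\nu}$ and integrate over
the compact torus. This gives
$$ \Big|\sum_jc(j,\nu)\,Q^{(j+\ell_\lambda(\nu))/2}\Big|\le B\,Q^{\ell(w)/2}. $$
Now let $Q$ tend to infinity. \qed

\medskip

For the other bounds we use Lusztig's asymptotic ring $J$, with basis
$(t_x)_{x\in\Wt}$. Write $C'_xC'_y=\sum_uh_{x,y,u}C'_u$. The Laurent
polynomial $h_{x,y,u}$ is invariant under $v\mapsto v^{-1}$. Its degree is at
most $\ba(u)$, by the definition of Lusztig's $\ba$-function. It vanishes
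unless the two-sided cell of $x$ is $\ge$ that of $u$. The formula
$$ \psi(C'_x)=\sum_{e,\,u}h_{x,e,u}\,t_u $$
defines an algebra homomorphism $\psi:\cH\to J\otimes\Z[v^{\pm1}]$. Here $e$
runs through the distinguished involutions, and $u$ through the elements with
$\ba(u)=\ba(e)$.

\begin{thm}[Lusztig]\label{lusztig}
The $\ba$-function takes the value $\ba_\lambda$ on $\bc_\lambda$. For every
$z\in(\C^\times)^k$ there is a finite-dimensional complex $J$-module $E_z$,
killed by all $t_u$ with $u\notin\bc_\lambda$, such that
$\chi_\lambda(h)(v,z)=\Tr(\psi(h),E_z)$ for all $h\in\cH$.
\end{thm}

This is \cite{L2}, IV, Theorems 4.2 and 4.8, combined with the description of
standard modules by induction in \cite{KL2}, Theorem 6.2. We have normalized
$\psi$ so that the cell of the identity carries the Steinberg representation.

\medskip

\noindent{\em Proof of Theorem \ref{bounds}.}
Since $a(\pi)\ne0$, the representation $\pi$ is the finite part of an
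automorphic representation on which a positive real scalar $x$ acts by
$x^{m_\xi}$. Its twist by the power $-m_\xi/2$ of the absolute value of the
similitude character is unitary. Hence $|\pi_0(q^{-1})|=q^{m_\xi/2}$. As
$\pi_\fp$ is tempered, the $s_i$ are purely imaginary. So in Theorem
\ref{main} the monomial $v^jz^\nu$ gives an eigenvalue of absolute value
$q^{(\ell(w)+j+m_\xi)/2}$. This proves the first assertion.

By Theorem \ref{lusztig}, $\chi_\lambda(C'_w)(v,z)$ is the trace of the
product of the $f$ operators $\psi(C'_{w_t})$ on $E_z$. Each of them is a
matrix of Laurent polynomials in $v$ which are invariant under
$v\mapsto v^{-1}$ and have degree at most $\ba_\lambda$. The $t$-th operator
is zero unless the cell of $w_t$ is $\ge\bc_\lambda$. Since this holds for
every $z$, we obtain (b), (c) and the symmetry $c(j,\nu)=c(-j,\nu)$. The
symmetry and Proposition \ref{supnorm} give (a). \qed

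\medskip

For the rest of the paper let $F^+=\Q$, so that $f=1$ and
$\mu=(0^{n-d},(-1)^d)$. This is the unitary case of \cite{GH1}, \cite{GH2}.

Let us check that the bounds are attained. Take $n=bm$ with $b\ge2$, let
$d=m$, and let $\lambda$ have $m$ parts equal to $b$. Let $w_0'$ be the
longest element of the Young subgroup $S_m^b$. Let $\tau$ be the element of
length zero with ${\rm val}\det\tau=1$, and put $w=\tau^{-m}w_0'$. As an
affine permutation, $w$ moves all integers in the same direction, each by at
most $2m-1\le n$ steps. So $w$ is admissible by \cite{KR}.

The restriction of $I_\lambda(s)^I$ to the finite Hecke algebra is induced
from the sign character of $S_b^m$. By Mackey's formula, the rank of
$\sum_{y\in S_m^b}T_y$ on it is the number of $m\times b$ matrices of zeros
and ones with row sums $b$ and column sums $m$. This number is $1$. The
operator $T_\tau^{-m}$ preserves the image, and its $b$-th power is the scalar
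$(z_1\cdots z_m)^{-b}$. Therefore
$$ \chi_\lambda(C'_w)=\pm(z_1\cdots z_m)^{-1}\,v^{-\ell(w)}
\sum_{y\in S_m^b}v^{2\ell(y)}. $$
Here $\ell_\lambda(\nu)=0$ and $\ell(w)=bm(m-1)/2=\ba_\lambda$. Thus (a) and
(b) are both equalities for $j=\pm\ell(w)$. A tempered $\pi$ of this type with
$a(\pi)\ne0$ and $\pi_0$ unramified contributes even to $IH^0_w$. This
contrasts with signature $(1,n-1)$, where the concentration of tempered
representations in the middle degree is the basis of the argument in
\cite{TY}.

\begin{kor}\label{spectral}
Let $F^+=\Q$.
\begin{enumerate}
\item[(1)] If $\pi_\fp$ is unramified and tempered, then $\pi$ contributes
only to the strata of maximal dimension, and only in the middle degree.
\item[(2)] If $\pi_\fp$ is an unramified twist of $\St_n$, then $\pi$
contributes only to the zero-dimensional stratum.
\item[(3)] Theorem \ref{main} and the integers $m(w,i)$ determine the class of
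every term $E_1^{\alpha\beta}$ of (\ref{eq:wss}). If the highest weight of
$\xi$ is regular, the image of
$d_1:E_1^{\alpha\beta}\to E_1^{\alpha+1,\beta}$ has class
$$ \sum_{\alpha'\le\alpha}(-1)^{\alpha-\alpha'}[E_1^{\alpha'\beta}]
\ \text{ if }\alpha+\beta<0,\qquad
\sum_{\alpha'>\alpha}(-1)^{\alpha'-\alpha-1}[E_1^{\alpha'\beta}]
\ \text{ if }\alpha+\beta\ge0, $$
and all higher differentials vanish.
\end{enumerate}
\end{kor}

\noindent{\em Proof.}
In (1) we have $\lambda=(1^n)$, and $\ell_\lambda(\nu)$ is the length of the
translation by $\nu$. By homogeneity $\sum\nu_i=-d$. Among such $\nu$ the
minuscule ones have the smallest length, which is $d(n-d)=\ell(\mu)$. So
Theorem \ref{bounds}(a) forces $\ell(w)=\ell(\mu)$ and $j=0$.

In (2) the cell $\bc_{(n)}$ consists of the elements of length zero, and we
apply Theorem \ref{bounds}(c).

In (3) the term $E_1^{\alpha\beta}$ is pure of weight $\beta+m_\xi$, so the
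spectral sequence degenerates at $E_2$. For regular $\xi$ the cohomology of
the generic fiber is concentrated in the middle degree (see \cite{LS}). Hence
each complex $E_1^{\bullet\beta}$ is exact except at $\alpha=-\beta$, and the
two formulas follow. \qed

\end{document}
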